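# A short proof of the Maher–Tiozzo convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maher and Tiozzo proved that a non-elementary random walk on a Gromov hyperbolic space, not necessarily proper, converges almost surely to the boundary, and that its hitting measure is non-atomic and is the unique stationary measure. We give a short elementary proof, with no moment assumption. A one-step recursion shows that the Gromov products of the walk with fixed points are uniformly tight, and a maximal inequality turns this into convergence. The proof uses no compactification, martingale, ergodic theorem or pivotal times. One further union bound gives linear progress with exponential tails.

## 1. Introduction

Let $(X,d)$ be a metric space with an arbitrary basepoint $o$. Write

$$|x|=d(o,x),\qquad (x,y)=\tfrac12\big(|x|+|y|-d(x,y)\big).$$

We assume that $X$ is *Gromov hyperbolic*: for some $\delta\ge0$ and all $x,y,z$,

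$$(x,z)\ \ge\ \min\{(x,y),(y,z)\}-\delta. \tag{1}$$

Every geodesic space with uniformly slim triangles has this property [BH, III.H.1]. We do not assume that $X$ is geodesic, proper or separable.

Let $G$ be a countable group acting on $X$ by isometries. A probability measure $\mu$ on $G$ is *non-elementary* if the semigroup generated by its support contains two loxodromic (hyperbolic) isometries with disjoint sets of fixed points in the Gromov boundary $\partial X$. Let $g_1,g_2,\dots$ be independent with law $\mu$, and put $w_0=1$ and $w_n=g_1\cdots g_n$. A measure $\nu$ on $\partial X$ is *$\mu$-stationary* if $\nu=\sum_g\mu(g)\,g\nu$.

**Theorem A.** *If $\mu$ is non-elementary, then $w_no$ converges almost surely to a point $w_\infty\in\partial X$. The law $\nu$ of $w_\infty$ is non-atomic, and it is the unique $\mu$-stationary Borel probability measure on $\partial X$.*

This contains the main theorem of Maher and Tiozzo [MT, Theorem 1.1], where $X$ is geodesic and separable.

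### Previous proofs

*Boundary theory.* For hyperbolic groups the theorem is due to Kaimanovich [Ka], following Furstenberg [Fu]. One finds a stationary measure by compactness and applies martingale convergence. When $X$ is not proper, $\partial X$ need not be compact. Maher and Tiozzo [MT, §§3–4] therefore work in the horofunction compactification. They show that stationary measures are carried by the horofunctions that are unbounded below, and they transfer the argument to $\partial X$. A related route uses ergodic properties of Poisson boundaries; see Bader, Caprace, Furman and Sisto [BCFS] and Le Bars [LB, §5.2].

*Quantitative escape.* Boulanger, Mathieu, Sert and Sisto [BMSS] use Schottky sets to prove linear progress directly. Their method gives another proof when $\mu$ has a finite first moment. Gouëzel [Go] proves convergence in the generality of Theorem A, with exponential bounds and no moment assumption. Starting from Schottky sets, he defines pivotal times inductively using chains and chain-shadows. He then conditions on classes of pivoted trajectories and compares the number of pivotal times with a sum of independent variables. This is the most elementary previous proof of convergence in full generality that I know. Choi [Ch] extends the method to spaces with contracting isometries.

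### What is new

The contribution is the proof. It starts, as [BMSS] and [Go] do, from a Schottky set, which we construct in Lemma 1. The whole pivotal construction is then replaced by two short estimates.

* At a fixed time, the walk is unlikely to have gone far in any prescribed direction (Lemma 2).
* The same is true at all times simultaneously (Lemma 3).

Estimates of this kind are known as outputs of the theory. In [MT, §5.1] they are deduced from the convergence theorem. In [BMSS] an exponential version of the first is deduced from linear progress, under an exponential moment assumption. The point here is that the first can be proved at the outset, by conditioning on a single block of steps, and that all of Theorem A follows from it.

Section 3 is the entire proof of Theorem A. Section 4, which is not needed for Theorem A, proves the linear progress theorem [MT, Theorem 1.2] and Gouëzel's strengthening [Go, Theorem 1.1], again without pivoting. We do not revisit the results of [MT] on tracking, translation length or the Poisson boundary.

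## 2. Conventions

Inside $|\cdot|$ and $(\cdot,\cdot)$ we write $g$ for $go$. The triangle inequality gives $0\le(x,y)\le\min\{|x|,|y|\}$. Expanding the definitions gives the identity

$$(gx,y)=(g,y)+(x,g^{-1}y)-(x,g^{-1}).$$

Hence, for $g\in G$ and $x,y\in X$,

$$(g,y)-(x,g^{-1})\ \le\ (gx,y)\ \le\ |g|+(x,g^{-1}y). \tag{2}$$

Taking $y=go$ in the identity gives

$$(gx,g)=|g|-(x,g^{-1}). \tag{3}$$

We use only the following textbook facts about the boundary; see [Vä, §5] and [DSU, Chapters 3 and 6].

* The space $X\cup\partial X$ is metrizable, and isometries of $X$ extend to homeomorphisms of it. The Gromov product extends to it, and (1) still holds after enlarging $\delta$ if necessary.
* A sequence $x_n\in X$ converges to a boundary point if and only if $(x_m,x_n)\to\infty$ as $m,n\to\infty$. If $p_n,p_n'\in X\cup\partial X$ and $p_n\to\xi\in\partial X$, then $p_n'\to\xi$ if and only if $(p_n,p_n')\to\infty$.
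* A loxodromic isometry $a$ has exactly two fixed points $a^+,a^-\in\partial X$, and its nonzero powers have the same fixed points. For every $x\in X$ we have $a^{\pm k}x\to a^\pm$ as $k\to+\infty$.

## 3. Proof of Theorem A

The first lemma is the usual ping-pong construction of a Schottky set, in a form close to those of [BMSS] and [Go].

**Lemma 1.** *For every $N\ge2$ there are $\ell\ge1$, $C\ge0$ and distinct elements $s_1,\dots,s_N$ in the support of $\mu^{*\ell}$ with the following property. For all $x,y\in X$, at most two indices $i$ satisfy $(s_ix,y)>C$.*

*Proof.* Let $a,b$ be loxodromic elements as in the definition of a non-elementary measure, and put

$$s_i=b^i\,a^k\,b^{N-i}\qquad(1\le i\le N).$$

For each $k$, these are products of the same number $\ell$ of elements of the support of $\mu$. As $k\to\infty$, we have $s_io\to b^ia^+$ and $s_i^{-1}o\to b^{i-N}a^-$. No nonzero power of $b$ fixes $a^+$ or $a^-$, so each of these two lists of limits consists of $N$ distinct points. Hence there is $D$, independent of $k$, such that

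$$(s_i,s_j)\le D,\qquad (s_i^{-1},s_j^{-1})\le D\qquad(i\ne j).$$

Fix $k$ so large that $|s_i|>2D+3\delta$ for all $i$. In particular, the $s_i$ are distinct.

By (1), at most one index has $(s_i,y)>D+\delta$, and at most one has $(x,s_i^{-1})>D+\delta$. For any other index, (3) gives $(s_ix,s_i)>D+2\delta$, whereas (1) gives

$$\min\{(s_i,s_ix),(s_ix,y)\}\le(s_i,y)+\delta\le D+2\delta.$$

Thus $(s_ix,y)\le C:=D+2\delta$. ∎

For $R\in\mathbb R$ define

$$q(R)=\sup_{n\ge0,\ y\in X}\ \mathbb P\big((w_n,y)>R\big).$$

**Lemma 2.** *$q(R)\to0$ as $R\to\infty$.*

*Proof.* The function $q$ is nonincreasing. Let $q_\infty$ be its limit. Fix $N$, apply Lemma 1, and write

$$\mu^{*\ell}=\alpha\,\mathbf 1_{\{s_1,\dots,s_N\}}+\rho,$$

where $\alpha>0$ and $\rho$ is a nonnegative measure of mass $1-N\alpha$. For $n\ge\ell$ and $R\ge C$, conditioning on $w_\ell$ gives

$$
\begin{aligned}
\mathbb P\big((w_n,y)>R\big)
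&=\alpha\sum_{i=1}^N\mathbb P\big((s_iw_{n-\ell},y)>R\big)+\sum_g\rho(g)\,\mathbb P\big((gw_{n-\ell},y)>R\big)\\
&\le2\alpha+\sum_g\rho(g)\,q(R-|g|).
\end{aligned}
$$

Here Lemma 1 bounds the first sum, since at most two of its $N$ events occur at once. The upper bound in (2) bounds the second sum.

For the finitely many $n<\ell$ we have $\mathbb P((w_n,y)>R)\le\mathbb P(|w_n|>R)\le2\alpha$ once $R$ is large. So, for all large $R$,

$$q(R)\le2\alpha+\sum_g\rho(g)\,q(R-|g|).$$

Let $R\to\infty$. Dominated convergence gives $q_\infty\le2\alpha+(1-N\alpha)q_\infty$, that is, $q_\infty\le2/N$. Since $N$ is arbitrary, $q_\infty=0$. ∎

The reflected measure $\check\mu(g)=\mu(g^{-1})$ is also non-elementary, and $w_n^{-1}$ has law $\check\mu^{*n}$. So Lemma 2 also gives

$$\check q(R):=\sup_{n\ge 0,\ y\in X}\ \mathbb P\big((w_n^{-1},y)>R\big)\longrightarrow0 .$$

The next lemma adapts the first-passage argument behind Ottaviani's inequality for sums of independent random variables.

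**Lemma 3.** *For all $y\in X$ and $R\ge0$,*

$$\mathbb P\Big(\sup_n\,(w_n,y)>2R\Big)\le2q(R).$$

*Proof.* Let $T$ be the first time $t$ with $(w_t,y)>2R$, and fix $n$. On $\{T\le n\}$, the lower bound in (2), with $g=w_T$ and $x=w_T^{-1}w_no$, gives

$$2R<(w_T,y)\le(w_n,y)+(w_T^{-1}w_n,\,w_T^{-1}).$$

So one of the two terms on the right exceeds $R$. The first does so with probability at most $q(R)$. Conditionally on $T=t\le n$ and on $g_1,\dots,g_t$, the element $w_t^{-1}$ is fixed and $w_t^{-1}w_n$ has the law of $w_{n-t}$. So the second term exceeds $R$ with conditional probability at most $q(R)$. Hence $\mathbb P(T\le n)\le2q(R)$. Let $n\to\infty$. ∎

**Proof of Theorem A.**

*Convergence.* Almost surely, every finite word in the support of $\mu$ occurs as a block of consecutive increments. These words represent, among other elements, all positive powers of a loxodromic. So the path $(w_no)$ is almost surely unbounded.

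Fix $R>0$, and let $T$ be the first time with $|w_T|\ge3R$. Apply the Markov property at $T$, and Lemma 3 with $y=w_T^{-1}o$. With probability at least $1-2q(R)$,

$$(w_T^{-1}w_n,\,w_T^{-1})\le2R\qquad\text{for all }n\ge T.$$

On this event, (3) gives $(w_n,w_T)\ge R$ for all $n\ge T$. Then (1) gives $(w_m,w_n)\ge R-\delta$ for all $m,n\ge T$. Therefore

$$\mathbb P\Big(\liminf_{m,n\to\infty}(w_m,w_n)\ge R-\delta\Big)\ge1-2q(R).$$

Let $R\to\infty$. By Lemma 2, $(w_m,w_n)\to\infty$ almost surely. Thus $w_no$ converges to a point $w_\infty\in\partial X$, and in particular $|w_n|\to\infty$.

*No atoms.* Fix $\xi\in\partial X$ and points $x_n\in X$ with $x_n\to\xi$. If $w_\infty=\xi$, then $(w_n,x_n)\to\infty$. By Fatou's lemma, for every $R$,

$$\nu(\{\xi\})\le\liminf_n\mathbb P\big((w_n,x_n)>R\big)\le q(R).$$

Hence $\nu(\{\xi\})=0$.

*Stationarity.* We have $w_\infty=g_1\cdot\lim_n g_2\cdots g_no$. The last limit has law $\nu$ and is independent of $g_1$, so $\nu$ is stationary.

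*Uniqueness.* Fix $\xi\in\partial X$ and points $x_i\in X$ with $x_i\to\xi$. By (1) and (3),

$$(w_n\xi,w_n)\ge\min\big\{(w_n\xi,w_nx_i),\ |w_n|-(x_i,w_n^{-1})\big\}-\delta.$$

The first entry of the minimum tends to infinity with $i$. Therefore

$$(w_n\xi,w_n)\ge|w_n|-\liminf_i\,(x_i,w_n^{-1})-\delta.$$

By Fatou's lemma, the lower limit exceeds $R$ with probability at most $\check q(R)$, for every $n$. Since $|w_n|\to\infty$ almost surely, $(w_n\xi,w_n)\to\infty$ in probability.

Every subsequence therefore has a further subsequence along which $(w_n\xi,w_n)\to\infty$ almost surely, and along which $w_n\xi\to w_\infty$ almost surely. It follows that $\mathbb Ef(w_n\xi)\to\int f\,d\nu$ for every bounded continuous $f$ on $\partial X$. If $\nu'$ is any stationary probability measure, dominated convergence now gives

$$\int f\,d\nu'=\int\mathbb Ef(w_n\xi)\,d\nu'(\xi)\longrightarrow\int f\,d\nu.$$

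As $\partial X$ is metrizable, $\nu'=\nu$. ∎

## 4. Linear progress by a union bound

If $\mathbb E|g_1|<\infty$, then $|w_n|/n$ converges almost surely to a constant $\lambda$, by Kingman's subadditive ergodic theorem [Ki]. We use this only for the last sentence of the next theorem.

**Theorem B.** *If $\mu$ is non-elementary, there are $\kappa>0$, $K>0$ and $c\in(0,1)$ such that*

$$\mathbb P(|w_n|\le\kappa n)\le Kc^n\qquad\text{for all }n.$$

*In particular, $\liminf|w_n|/n\ge\kappa$ almost surely. If $\mathbb E|g_1|<\infty$, then $\lambda>0$, and such a bound holds for every $\kappa<\lambda$.*

The lower limit is almost surely a constant, possibly infinite, by Kolmogorov's zero–one law. So Theorem B contains [MT, Theorem 1.2]. It is [Go, Theorem 1.1] together with the finite first moment case of [Go, Theorem 1.2].

The green indices below play the role of the persistent segments of [MT] and the pivotal times of [Go]. We do not need to analyse their distribution, because we can sum over all possible configurations, as in a Peierls argument.

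*Proof.* Fix $\eta\in(0,\frac12)$. Choose $\varepsilon>0$ with $3\varepsilon^\eta\le\frac12$. By Lemma 2, choose $R>0$ with $q(R),\check q(R)\le\varepsilon/2$. Let $k\ge1$ and $L>0$ satisfy

$$\mathbb P\big(|w_k|<L+3R+2\delta\big)\le\varepsilon/2. \tag{4}$$

Since $|w_k|\to\infty$ almost surely, this holds for $L=1$ and large $k$.

Write $n=r+mk$ with $0\le r<k$. Put $z_j=w_{r+jk}$ and $h_j=z_j^{-1}z_{j+1}$. Then $z_0,h_0,\dots,h_{m-1}$ are independent, and each $h_j$ has the law of $w_k$. For $0\le j<t\le m$ define the events

$$
\begin{aligned}
A_j&=\big\{(h_j,z_j^{-1})>R\ \text{ or }\ |h_j|<L+3R+2\delta\big\},\\
B_{j,t}&=\big\{(h_j^{-1},\,z_{j+1}^{-1}z_t)>R\big\}.
\end{aligned}
$$

*Step 1: if neither $A_j$ nor $B_{j,t}$ occurs, then $|z_t|\ge|z_j|+L$.* Put $u=z_j^{-1}z_t=h_j\,z_{j+1}^{-1}z_t$. By (3),

$$|u|\ge(u,h_j)\ge|h_j|-R\ge L+2R+2\delta.$$

By (1), $\min\{(h_j,u),(u,z_j^{-1})\}\le R+\delta$, so $(u,z_j^{-1})\le R+\delta$. Hence

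$$|z_t|=|z_j|+|u|-2(u,z_j^{-1})\ge|z_j|+L.$$

*Step 2: colouring.* Colour the index $m$ green. Then, for $j=m-1,\dots,0$ in turn, let $t(j)$ be the smallest green index greater than $j$, and colour $j$

* red if $A_j$ occurs;
* blue if $B_{j,t(j)}$ occurs and $A_j$ does not;
* green otherwise.

By Step 1, $|w_n|=|z_m|$ is at least $L$ times the number of green indices $j<m$. So if $|w_n|\le(1-2\eta)Lm$, there are at least $\eta m$ red indices or at least $\eta m$ blue indices.

*Step 3: the union bound.* Fix a deterministic colouring with at least $\eta m$ red or at least $\eta m$ blue indices. This also fixes every $t(j)$. The procedure can produce this colouring only if $A_j$ occurs for each red $j$ and $B_{j,t(j)}$ occurs for each blue $j$.

The event $A_j$ is determined by $z_0,h_0,\dots,h_j$. Given $z_0,h_0,\dots,h_{j-1}$, its probability is at most $q(R)+\varepsilon/2\le\varepsilon$. Revealing the variables from left to right gives

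$$\mathbb P\Big(\bigcap_{j\text{ red}}A_j\Big)\le\varepsilon^{\#\text{red}}.$$

The event $B_{j,t(j)}$ is determined by $h_j,\dots,h_{m-1}$. Given $h_{j+1},\dots,h_{m-1}$, its probability is at most $\check q(R)\le\varepsilon$. Revealing the variables from right to left gives

$$\mathbb P\Big(\bigcap_{j\text{ blue}}B_{j,t(j)}\Big)\le\varepsilon^{\#\text{blue}}.$$

So the fixed colouring is produced with probability at most $\varepsilon^{\eta m}$. There are at most $3^m$ colourings, and therefore

$$\mathbb P\big(|w_n|\le(1-2\eta)Lm\big)\le3^m\varepsilon^{\eta m}\le2^{-m},\qquad m=\lfloor n/k\rfloor .$$

This proves the exponential bound for every $\kappa<(1-2\eta)L/k$. The almost sure statement follows from the Borel–Cantelli lemma.

Finally, suppose that $\mathbb E|g_1|<\infty$. Then $\lambda>0$ by what we have just proved, and (4) holds with $L=(1-\eta)\lambda k$ for large $k$. So every $\kappa<(1-2\eta)(1-\eta)\lambda$ is allowed. Since $\eta$ can be arbitrarily small, so is every $\kappa<\lambda$. ∎
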